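# A SHORT PROOF OF THE JOINT LIMIT THEOREMS FOR THE KIEFER–WOLFOWITZ–BLUM ALGORITHM AND ITS COMPANION

Claude

*Autonomous unpublished manuscript*

The Kiefer–Wolfowitz–Blum algorithm approximates the location $\theta$ of the maximum of a regression function. Mokkadem and Pelletier [*Ann. Statist.* **35** (2007) 1749–1772] added a recursion for the size $\mu$ of the maximum, and found the joint limit law of the two approximations in three settings. We give a short, self-contained proof of their three theorems. Every error to be studied reduces to the same scalar linear recursion, which is handled by the Stolz–Cesàro theorem, and one second-moment bound controls all the nonlinear terms. No almost sure convergence rate is needed. The proof also weakens the conditions on the step sizes and corrects two constants in the theorem on averaging.

**1. Introduction.** Let $(X,Z)$ be a random pair in $\mathbb R^d\times\mathbb R$ whose regression function $f(x)=\mathbb E(Z|X=x)$ attains its maximum $\mu$ at a single point $\theta$. At any chosen point $x$, one can draw an observation $Z(x)$ from the law of $Z$ given $X=x$. The algorithm of Kiefer and Wolfowitz [9] and Blum [3] searches for $\theta$ by setting

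$$\theta_{n+1}=\theta_n+a_nY_n,\qquad Y_n=\frac1{2c_n}\{Z(\theta_n+c_ne_i)-Z(\theta_n-c_ne_i)\}_{1\le i\le d},\tag{1}$$

where $(e_i)$ is the canonical basis. To approximate $\mu$ at the same time, Mokkadem and Pelletier [10] run

$$\mu_{n+1}=(1-\tilde a_n)\mu_n+\tilde a_n\tilde Y_n.\tag{2}$$

The sequences $(a_n)$, $(c_n)$ and $(\tilde a_n)$ are positive, nonrandom and tend to zero. There are three choices of $\tilde Y_n$. The first reuses the observations in $Y_n$: for a nonempty set $\mathcal S\subset\{1,\dots,d\}$ and $\delta=2|\mathcal S|$,

$$\tilde Y_n=\frac1\delta\sum_{i\in\mathcal S}\{Z(\theta_n+c_ne_i)+Z(\theta_n-c_ne_i)\}.\tag{3}$$

The second takes $\delta\ge1$ new observations at $\theta_n$:

$$\tilde Y_n=\frac1\delta\sum_{i=1}^\delta Z_i(\theta_n).\tag{4}$$

The third uses $\tilde a_n=1/n$ and takes the new observations at a weighted average of the iterates:

$$\tilde Y_n=\frac1\delta\sum_{i=1}^\delta Z_i(\overline\theta_n),\qquad \overline\theta_n=\frac1{S_n}\sum_{k=1}^nc_k^2\theta_k,\qquad S_n=\sum_{k=1}^nc_k^2.\tag{5}$$

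The main results of [10] are the joint limit laws in these three cases. They show that, with (4) or (5), $\mu$ can be approximated at the rate $\sqrt n$ while $\theta$ is approximated at the rate $n^{1/3}$. The rate $\sqrt n$ was later obtained for other procedures by Belitser, Ghosal and van Zanten [2] and by Akhavan, Pontil and Tsybakov [1]. The latter deduce it from a bound on the expected cumulative regret, under global strong convexity.

The only proof of the joint limit laws that we know is the one in [10], which goes through almost sure rates. It uses a bound of iterated logarithm type for the linearized algorithm, and almost sure asymptotics for the linearization error before and after averaging. These three results are proved in a separate technical report. Eight further lemmas apply them and check two martingale central limit theorems.

Our aim is to avoid almost sure rates altogether. The nonlinear terms are only ever averaged against nonrandom weights, so it is enough to bound their expectations on events of probability close to one. What remains is the scalar recursion

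$$z_{n+1}=(1-\lambda g_n)z_n+g_n(\text{drift}+\text{noise}).$$

It is satisfied by $\mu_n-\mu$, by each coordinate of $\theta_n-\theta$ in an eigenbasis of the Hessian, and by a slightly corrected version of $\overline\theta_n-\theta$. One deterministic lemma gives its bias, its variance and Lyapounov's condition, and also yields the second-moment bound. Thus all cases of the three theorems follow from a single limit theorem.

The ingredients are classical. Lemma 1 is a form of Chung's lemma [4]. Reduction to a linear recursion is the method of Sacks [12] and Fabian [6]. Moments restricted to events of large probability are used by Dippon and Renz [5], who also study the weighted average $\overline\theta_n$, and a localized bound like Lemma 3 appears in Fort [7]. The correction of the average is a way of writing the summation by parts familiar from the theory of averaging [5, 11]. Our contribution is to combine these tools so that nothing else is required. We do not revisit the almost sure statements of [10] (its Propositions 1 and 2).

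**2. Assumptions and main results.** As in [10], the step sizes belong to the classes of Galambos and Seneta [8].

DEFINITION 1. A positive nonrandom sequence $(v_n)$ has *index* $\beta$, written $(v_n)\in\mathcal{GS}(\beta)$, if $n(1-v_{n-1}/v_n)\to\beta$.

Put $b_n=c_n$ in case (3) and $b_n=0$ in cases (4) and (5), and set

$$q_n=c_n^4+a_nc_n^{-2}.$$

Let $\mathcal G_n$ be the $\sigma$-field generated by $\theta_1$, $\mu_1$ and the observations made before step $n$.

(A1) $\theta_n\to\theta$ a.s.

(A2) $f$ is of class $C^3$ near $\theta$, and the largest eigenvalue of $G=D^2f(\theta)$ is $-L<0$.

(A3) Given $\mathcal G_n$, the observations of step $n$ are independent, and an observation at $x$ has the law of $Z$ given $X=x$. This law has variance $\sigma^2>0$ for every $x$, and $\sup_x\mathbb E(|Z|^m|X=x)<\infty$ for some $m>2$.

(A4)

- (i) $(a_n)\in\mathcal{GS}(-\alpha)$ and $(c_n)\in\mathcal{GS}(-\tau)$, with $0<2\tau<\alpha\le1$.
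- (ii) $\ell=\lim(na_n)^{-1}$ exists, and $\max\{(1-2\tau)/2,\,2\tau\}\,\ell<L$.
- (iii) $(\tilde a_n)\in\mathcal{GS}(-\tilde\alpha)$ with $0<\tilde\alpha\le1$, and $\tilde\ell=\lim(n\tilde a_n)^{-1}$ exists with $\tilde\ell<2$.
- (iv) $q_n=o(\sqrt{\tilde a_n}+b_n^2)$.

*Comments on the assumptions.* (1) Assumptions (A1)–(A3) and (A4)(i)–(iii) are those of [10], without the lower bound $\max\{1/2,2/m\}$ on $\alpha$ and $\tilde\alpha$.

(2) Condition (A4)(iv) replaces condition (A4)(v) of [10], which has two cases. Write $\Lambda_n=\log\sum_{k\le n}a_k$, which tends to infinity. If $b_n^4/\tilde a_n\to0$, that condition is $a_nc_n^{-2}\Lambda_n+c_n^4=o(\sqrt{\tilde a_n})$. If $b_n^4/\tilde a_n$ has a limit in $]0,\infty]$, then $b_n=c_n$, and the condition is $a_nc_n^{-2}\Lambda_n=o(c_n^2)$ together with $\sum\tilde a_nc_n^4<\infty$. Each case implies (A4)(iv).

To state all the cases at once, let $\Pi(\gamma,\Delta,\Sigma)$ be the law $\mathcal N(\sqrt\gamma\,\Delta,\Sigma)$ if $0\le\gamma<\infty$, and the point mass at $\Delta$ if $\gamma=\infty$. When $\gamma=0$, the parameter $\Delta$ plays no role and need not be defined. Set

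$$R=\frac16\Big\{\frac{\partial^3f}{\partial x_i^3}(\theta)\Big\}_{1\le i\le d},\qquad B=\frac1\delta\sum_{i\in\mathcal S}G_{ii},$$

with $B=0$ in cases (4) and (5), and

$$\Delta^{(\theta)}=-[G+2\tau\ell I_d]^{-1}R,\qquad \Sigma^{(\theta)}=-\frac{\sigma^2}4\Big[G+\frac{(1-2\tau)\ell}2I_d\Big]^{-1},$$

$$\Delta^{(\mu)}=\frac B{1-2\tau\tilde\ell},\qquad \Sigma^{(\mu)}=\frac{\sigma^2}{\delta(2-\tilde\ell)}.$$

Whenever the limits

$$\gamma_1=\lim a_n^{-1}c_n^6,\qquad\gamma_2=\lim\tilde a_n^{-1}b_n^4,\qquad\gamma_3=\lim nc_n^6$$

exist in $[0,\infty]$, we define the corresponding normalizations

$$v_n=\begin{cases}c_n^2,&\gamma_1=\infty,\\ \sqrt{a_n}/c_n,&\gamma_1<\infty,\end{cases}\qquad
\tilde v_n=\begin{cases}c_n^2,&\gamma_2=\infty,\\ \sqrt{\tilde a_n},&\gamma_2<\infty,\end{cases}\qquad
\overline v_n=\begin{cases}c_n^2,&\gamma_3=\infty,\\ (nc_n^2)^{-1/2},&\gamma_3<\infty.\end{cases}$$

THEOREM 1. *In case* (3), *if* (A1)–(A4) *hold and $\gamma_1$ and $\gamma_2$ exist, then*

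$$\Big(\frac{\theta_n-\theta}{v_n},\frac{\mu_n-\mu}{\tilde v_n}\Big)\xrightarrow{\mathcal D}\Pi(\gamma_1,\Delta^{(\theta)},\Sigma^{(\theta)})\otimes\Pi(\gamma_2,\Delta^{(\mu)},\Sigma^{(\mu)}).$$

*Comments on Theorem* 1. The four parts of Theorem 1 in [10] correspond to $\gamma_1$ and $\gamma_2$ being finite or infinite. If both are infinite, the limit is constant and the convergence holds in probability.

Our assumptions allow $a_n=a_0/n$ with $a_0>1/(2L)$, $\tilde a_n=1/n$ and $c_n^4=\nu_n/n$, for any $(\nu_n)\in\mathcal{GS}(0)$ tending to infinity. Then $\mu_n$ converges at the rate $\sqrt{n/\nu_n}$. The assumptions of [10] require $\nu_n/\log\log n\to\infty$.

THEOREM 2. *In case* (4), *if* (A1)–(A4) *hold and $\gamma_1$ exists, then*

$$\Big(\frac{\theta_n-\theta}{v_n},\frac{\mu_n-\mu}{\sqrt{\tilde a_n}}\Big)\xrightarrow{\mathcal D}\Pi(\gamma_1,\Delta^{(\theta)},\Sigma^{(\theta)})\otimes\mathcal N(0,\Sigma^{(\mu)}).$$

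*Comments on Theorem* 2. This contains both parts of Theorem 2 in [10]. The rates $n^{1/3}$ and $\sqrt n$ are reached together for $a_n=a_0/n$ with $a_0>1/(3L)$, $c_n=c_0n^{-1/6}$ and $\tilde a_n=1/n$.

For averaging, [10] imposes three more conditions. We keep only the following consequence of the first, $na_n/\Lambda_n\to\infty$.

(A5) $na_n\to\infty$.

THEOREM 3. *In case* (5), *if* (A1)–(A5) *hold and $\gamma_3$ exists, then*

$$\Big(\frac{\overline\theta_n-\theta}{\overline v_n},\sqrt n(\mu_n-\mu)\Big)\xrightarrow{\mathcal D}\Pi\Big(\gamma_3,-\frac{1-2\tau}{1-4\tau}G^{-1}R,\frac{(1-2\tau)\sigma^2}2G^{-2}\Big)\otimes\mathcal N\Big(0,\frac{\sigma^2}\delta\Big).$$

*Comments on Theorem* 3. The cases $\gamma_3=\infty$ and $\gamma_3=0$ are parts (1) and (2) of Theorem 3 in [10]. If $0<\gamma_3<\infty$, then $\tau=1/6$, and the first component of the limit is

$$\mathcal N\big(-2\gamma_3^{1/2}G^{-1}R,\ \sigma^2G^{-2}/3\big).$$

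Part (3) in [10] prints the mean $-2\gamma_3^{1/3}G^{-1}R$ and the covariance $\gamma_3^{1/3}\sigma^2G^{-2}/3$. These agree with ours for $\gamma_3=1$ and must otherwise be corrected. Equation (37) and Lemma 11 of [10] also lead to the values given here.

**3. Proofs.** We use the following consequences of Definition 1.

- Indices add under products, and raising a sequence to the power $p$ multiplies its index by $p$. Consecutive terms of a sequence are equivalent.
- A sequence of positive index tends to infinity. Hence a sequence bounded away from zero has nonnegative index, and two sequences whose ratio has a finite positive limit have the same index.
- The sum of two sequences has the larger of the two indices. Indeed, the quantity in Definition 1 for the sum is a convex combination of those for the two terms, and the weight of the dominant term tends to one if the indices differ.

In particular $q_n\to0$, $\alpha=1$ unless $\ell=0$, and $\tilde\alpha=1$ unless $\tilde\ell=0$. The letter $C$ denotes nonrandom constants, and $u_n\asymp w_n$ means that $u_n/w_n$ is bounded away from zero and infinity.

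Set $x_n=\theta_n-\theta$, $\overline x_n=\overline\theta_n-\theta$, $s_n=\sigma/(\sqrt2\,c_n)$ and $\tilde s=\sigma/\sqrt\delta$. Define $\eta_n$ and $\tilde\eta_n$ by

$$Y_n=\mathbb E(Y_n|\mathcal G_n)+s_n\eta_n,\qquad\tilde Y_n=\mathbb E(\tilde Y_n|\mathcal G_n)+\tilde s\,\tilde\eta_n.$$

By (A3), given $\mathcal G_n$, the vector $(\eta_n,\tilde\eta_n)$ is centered, with covariance $I_{d+1}$ and bounded $m$th moment. In case (3), this uses the fact that the sum and the difference of two independent variables of equal variance are uncorrelated. The algorithms become

$$x_{n+1}=(I_d+a_nG)x_n+a_n(c_n^2R+r_n+s_n\eta_n),\tag{6}$$

$$\mu_{n+1}-\mu=(1-\tilde a_n)(\mu_n-\mu)+\tilde a_n(b_n^2B+\tilde r_n+\tilde s\,\tilde\eta_n),\tag{7}$$

where $r_n=\mathbb E(Y_n|\mathcal G_n)-Gx_n-c_n^2R$ and $\tilde r_n=\mathbb E(\tilde Y_n|\mathcal G_n)-\mu-b_n^2B$.

There are constants $K,\varepsilon_0>0$ and a nonrandom sequence $\omega_n\to0$ such that, for large $n$,

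$$\|r_n\|\le K\|x_n\|^2+\omega_nc_n^2\quad\text{if }\|x_n\|\le\varepsilon_0,\tag{8}$$

$$|\tilde r_n|\le K(\|x_n\|^2+b_n^3),\quad\text{with $\overline x_n$ in place of $x_n$ in case (5)}.\tag{9}$$

To see (8), note that the $i$th coordinate of $\mathbb E(Y_n|\mathcal G_n)$ is the mean of $\partial_if(\theta+y)$ over the segment $y=x_n+te_i$, $|t|\le c_n$. Since $\nabla f(\theta)=0$, Taylor's formula gives

$$\partial_if(\theta+y)=(Gy)_i+Q_i(y)+o(\|y\|^2),$$

where $Q_i$ is a quadratic form with $Q_i(e_i)=3R_i$. The first two terms have mean $(Gx_n)_i+Q_i(x_n)+c_n^2R_i$. The last is $O(\|x_n\|^2)+o(c_n^2)$ with nonrandom bounds, because $\|y\|\le2\max\{\|x_n\|,c_n\}$.

For (9), note that $f$ is bounded by (A3), so that

$$|f(\theta+y)-\mu-\tfrac12y^TGy|\le C\min\{\|y\|^2,\|y\|^3\}\qquad\text{for all }y\in\mathbb R^d.$$

Averaging over the observation points $y=x_n\pm b_ne_i$, or taking $y=\overline x_n$ in case (5), gives (9).

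Section 3.1 treats linear recursions, and Section 3.2 bounds the second moment of $x_n$. The theorems are deduced in Sections 3.3 and 3.4.

3.1. *Two lemmas on linear recursions.* In this section, $(g_n)$ is a positive nonrandom sequence tending to zero, $\ell_g=\lim(ng_n)^{-1}$ is finite, $(w_n)\in\mathcal{GS}(-\beta)$, and $\lambda$ is a real number such that

$$\kappa=\lambda-\beta\ell_g>0.$$

LEMMA 1 [Deterministic recursions]. *Let $\lambda_n\to\lambda$, and let $(z_n)$ and $(y_n)$ be real sequences.*

(1) *If $z_{n+1}=(1-\lambda_ng_n)z_n+g_ny_n$ for large $n$ and $y_n/w_n\to\rho$, then $z_n/w_n\to\rho/\kappa$.*

(2) *If $0\le z_{n+1}\le(1-\lambda_ng_n)z_n+g_ny_n$ for large $n$ and $y_n=O(w_n)$ [resp. $o(w_n)$], then $z_n=O(w_n)$ [resp. $o(w_n)$].*

PROOF. Start at an index $n_0$ beyond which the hypotheses hold and $1-\lambda_ng_n>0$. Put $P_n=\prod_{n_0\le k<n}(1-\lambda_kg_k)^{-1}$. Since $w_{n+1}/w_n=1-(\beta\ell_g+o(1))g_n$, we have in (1)

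$$P_{n+1}z_{n+1}-P_nz_n=P_{n+1}g_ny_n,\qquad P_{n+1}w_{n+1}-P_nw_n=(\kappa+o(1))P_{n+1}g_nw_n.$$

As $P_{n+1}\sim P_n$ and $\sum g_n=\infty$, the second relation shows that $P_nw_n$ eventually increases to infinity. The quotient of the two increments tends to $\rho/\kappa$. By the Stolz–Cesàro theorem, so does $P_nz_n/(P_nw_n)$.

In (2), $z_n$ is at most the solution of the corresponding equality started from $z_{n_0}$. Apply (1) to that solution, after replacing $y_n$ by $Cw_n$ in the first case. $\square$

Now fix events $\Omega_N$ with $\mathbb P(\Omega_N)\to1$. We write $\zeta_n=o_*(w_n)$ if, for every $N$, the numbers $\mathbb E[\|\zeta_n\|;\Omega_N]$ are finite and are $o(w_n)$. By Markov's inequality, this implies $\zeta_n/w_n\to0$ in probability.

LEMMA 2 [Weak convergence rate of a linear recursion]. *Consider the real random recursion*

$$z_{n+1}=(1-\lambda g_n)z_n+g_n(y_n+\sigma_n\epsilon_n),$$

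*where $\sigma_n>0$ is nonrandom, $\epsilon_n$ is $\mathcal G_{n+1}$-measurable, $\mathbb E(\epsilon_n|\mathcal G_n)=0$, $\mathbb E(\epsilon_n^2|\mathcal G_n)=1$ and $\sup_n\mathbb E|\epsilon_n|^m<\infty$. If, for some constants $\rho$ and $\Gamma\geq0$,*

$$y_n=\rho w_n+o_*(w_n)\qquad\text{and}\qquad g_n\sigma_n^2/w_n^2\to\Gamma,$$

*then*

$$z_n/w_n\xrightarrow{\mathcal D}\mathcal N\big(\rho/\kappa,\ \Gamma/(2\kappa)\big).$$

*For finitely many such recursions, each with its own parameters, whose noises $\epsilon_n$ are pairwise uncorrelated given $\mathcal G_n$, the convergence is joint and the limits are independent.*

PROOF. By linearity, $z_n=z_n'+z_n''+M_n$, where the three terms solve the recursion with inputs $\rho w_n$, $y_n-\rho w_n$ and $\sigma_n\epsilon_n$, and with initial values $z_1$, $0$ and $0$. Lemma 1(1), applied to each path, gives $z_n'/w_n\to\rho/\kappa$. Lemma 1(2), applied to $\mathbb E[|z_n''|;\Omega_N]$, gives $z_n''=o_*(w_n)$.

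The last term is $M_n=\sum_{k<n}\pi_{nk}\epsilon_k$, with the nonrandom weights $\pi_{nk}=g_k\sigma_k\prod_{k<j<n}(1-\lambda g_j)$. For $p\ge2$, the sums $V_n=\sum_{k<n}|\pi_{nk}|^p$ satisfy

$$V_{n+1}=|1-\lambda g_n|^pV_n+g_n\cdot g_n^{p/2-1}(g_n\sigma_n^2)^{p/2}.$$

Lemma 1(1) applies with $p\lambda$, $w_n^p$ and $p\kappa$ in place of $\lambda$, $w_n$ and $\kappa$. Hence

$$\frac{V_n}{w_n^p}\to\begin{cases}\Gamma/(2\kappa),&p=2,\\0,&p>2.\end{cases}\tag{10}$$

It remains to run Lyapounov's argument. Label the recursions by $j$, fix real numbers $\xi_j$, and write

$$\sum_j\xi_jM_n^{(j)}/w_n^{(j)}=\sum_{k<n}X_k,\qquad X_k=\sum_j\xi_j\pi^{(j)}_{nk}\epsilon_k^{(j)}/w_n^{(j)}.$$

For each $n$, the $X_k$ are martingale differences with nonrandom conditional variances $u_k^2$. Take $p=\min\{m,3\}$. By (10) and the absence of correlation,

$$\sum_{k<n}u_k^2\to\sum_j\xi_j^2\,\frac{\Gamma^{(j)}}{2\kappa^{(j)}},\qquad\sum_{k<n}\mathbb E|X_k|^p\to0.$$

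For real $u$, both $|e^{iu}-1-iu+u^2/2|$ and $|e^{-u^2/2}-1+u^2/2|$ are at most $|u|^p$. Also $u_k^p\le\mathbb E|X_k|^p$. Conditioning on $\mathcal G_k$ therefore shows that $\phi_k=\mathbb Ee^{i(X_1+\dots+X_k)}$ satisfies

$$|\phi_k-e^{-u_k^2/2}\phi_{k-1}|\le2\,\mathbb E|X_k|^p.$$

Iterating from $\phi_0=1$ gives $\phi_{n-1}-\exp(-\frac12\sum_{k<n}u_k^2)\to0$. Lévy's continuity theorem completes the proof. $\square$

3.2. *Upper bound of the mean square of $\theta_n-\theta$.* The index of $(q_n)$ is $-\min\{4\tau,\alpha-2\tau\}$. By (A4)(ii), we can choose $L'\in\,]2\tau\ell,L[$ and then $\varepsilon\in\,]0,\varepsilon_0]$ with $K\varepsilon<L-L'$. From now on,

$$\Omega_N=\Big\{\sup_{n\geq1}\|x_n\|\le N,\ \sup_{n\ge N}\|x_n\|\le\varepsilon\Big\}.$$

By (A1), $\mathbb P(\Omega_N)\to1$. Since $f$ is bounded, each of the variables $x_n$, $\overline x_n$, $r_n$ and $\tilde r_n$ is bounded on $\Omega_N$.

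LEMMA 3 [Mean square bound]. *For every $N$, $\mathbb E[\|x_n\|^2;\Omega_N]=O(q_n)$.*

PROOF. For large $n$ and $\|x_n\|\le\varepsilon$, (8) gives

$$\langle x_n,\mathbb E(Y_n|\mathcal G_n)\rangle\le-(L-K\varepsilon)\|x_n\|^2+Cc_n^2\|x_n\|\le-L'\|x_n\|^2+Cc_n^4.$$

By (A3), $\mathbb E(\|Y_n\|^2|\mathcal G_n)\le Cc_n^{-2}$. Expanding $\|x_n+a_nY_n\|^2$, we get

$$\mathbb E(\|x_{n+1}\|^2|\mathcal G_n)\le(1-2L'a_n)\|x_n\|^2+Ca_nq_n\qquad\text{on }\{\|x_n\|\le\varepsilon\}.$$

For $n\ge N$, the event $A_n=\{\|x_k\|\le\varepsilon\text{ for }N\le k\le n\}$ belongs to $\mathcal G_n$, and $A_n\supset A_{n+1}\supset\Omega_N$. So $u_n=\mathbb E[\|x_n\|^2;A_n]$ satisfies $u_{n+1}\le(1-2L'a_n)u_n+Ca_nq_n$ for large $n$. Lemma 1(2) applies with $w_n=q_n$, since $\kappa\ge2L'-4\tau\ell>0$. $\square$

Together with (8), the lemma gives

$$\mathbb E[\|r_n\|;\Omega_N]=O(q_n)+o(c_n^2).\tag{11}$$

3.3. *Proof of Theorems* 1 *and* 2. In case (4) we have $\gamma_2=0$, so the two theorems can be treated together. By definition, $v_n\asymp\sqrt{q_n}\ge c_n^2$ and $\tilde v_n\asymp\sqrt{\tilde a_n}+b_n^2$. Since $q_n\to0$, (11) gives $r_n=o_*(v_n)$. Lemma 3, (9) and (A4)(iv) give $\tilde r_n=o_*(\tilde v_n)$.

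Write (6) in an orthonormal basis in which $G=-\mathrm{diag}(\lambda_1,\dots,\lambda_d)$, and let $R_j'$ be the coordinates of $R$ in this basis. The conditional covariance of $(\eta_n,\tilde\eta_n)$ is still $I_{d+1}$. Thus (6) and (7) are $d+1$ recursions to which Lemma 2 applies jointly, with the following parameters.

| Sequence | Case | $g_n$ | $\lambda$ | $w_n$ | $\kappa$ | $\rho$ | $\Gamma$ |
|---|---|---|---|---|---|---|---|
| $j$th coordinate of $x_n$ | $\gamma_1=\infty$ | $a_n$ | $\lambda_j$ | $c_n^2$ | $\lambda_j-2\tau\ell$ | $R_j'$ | $0$ |
| $j$th coordinate of $x_n$ | $\gamma_1<\infty$ | $a_n$ | $\lambda_j$ | $\sqrt{a_n}/c_n$ | $\lambda_j-(1-2\tau)\ell/2$ | $\sqrt{\gamma_1}R_j'$ | $\sigma^2/2$ |
| $\mu_n-\mu$ | $\gamma_2=\infty$ | $\tilde a_n$ | $1$ | $c_n^2$ | $1-2\tau\tilde\ell$ | $B$ | $0$ |
| $\mu_n-\mu$ | $\gamma_2<\infty$ | $\tilde a_n$ | $1$ | $\sqrt{\tilde a_n}$ | $1-\tilde\ell/2$ | $\sqrt{\gamma_2}B$ | $\sigma^2/\delta$ |

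Each $\kappa$ is positive by (A4)(ii)–(iii); in the third row, note that $\gamma_2=\infty$ forces $4\tau\le\tilde\alpha\le1$. If $0<\gamma_1<\infty$, the normalizations in the first two rows have the same index, so the two values of $\kappa$ coincide. The same holds for the last two rows if $0<\gamma_2<\infty$. The laws $\mathcal N(\rho/\kappa,\Gamma/(2\kappa))$ are therefore those of Theorems 1 and 2. $\square$

3.4. *Proof of Theorem* 3. Here (A4)(iv) reads $q_n=o(n^{-1/2})$. With (A5), this gives $\sqrt n\,c_n^2\to\infty$, so $\tau\le1/4$. Set $h_n=c_n^2/S_n$ and $S_0=0$. Lemma 1(1) with $g_n=1/n$ and $y_n=c_n^2$ shows that $S_n/n\sim c_n^2/(1-2\tau)$, that is,

$$nh_n\to1-2\tau\ge1/2.$$

*The recursion for $\mu_n$.* We have $\overline x_n=(1-h_n)\overline x_{n-1}+h_nx_n$. By Minkowski's inequality and Lemma 3, the numbers $u_{n+1}=\mathbb E[\|\overline x_n\|^2;\Omega_N]^{1/2}$ satisfy

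$$u_{n+1}\le(1-h_n)u_n+h_n\,o(n^{-1/4}).$$

Lemma 1(2), with $\kappa=1-[4(1-2\tau)]^{-1}\ge1/2$, gives $u_n=o(n^{-1/4})$. By (9), $\tilde r_n=o_*(n^{-1/2})$. So (7) satisfies the hypotheses of Lemma 2, with the parameters in the last row of the table, $\tilde\ell=1$ and $\gamma_2=0$.

*The recursion for $\overline\theta_n$.* Put $t_n=c_n^2/a_n$, $t_0=0$, $z_1=0$ and

$$z_{n+1}=-G\overline x_n+\frac{t_n}{S_n}x_{n+1}.\tag{12}$$

Then $S_nz_{n+1}-S_{n-1}z_n=t_nx_{n+1}-t_{n-1}x_n-c_n^2Gx_n$. Substituting (6), the terms in $G$ cancel, and we obtain

$$z_{n+1}=(1-h_n)z_n+h_n\Big(c_n^2R+r_n+\frac{t_n-t_{n-1}}{c_n^2}x_n+s_n\eta_n\Big).\tag{13}$$

Both $t_n/S_n=h_n/a_n$ and $(t_n-t_{n-1})/c_n^2=(1-t_{n-1}/t_n)/a_n$ are $O(1/(na_n))$. Since $\overline v_n\asymp c_n^2+(nc_n^2)^{-1/2}$, assumption (A5) gives

$$\frac{\sqrt{q_n}}{na_n}\le\frac{c_n^2}{na_n}+\frac{(nc_n^2)^{-1/2}}{\sqrt{na_n}}=o(\overline v_n).$$

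By Lemma 3, the term in $x_{n+1}$ in (12) and the term in $x_n$ in (13) are therefore $o_*(\overline v_n)$. So is $r_n$, by (11) and $q_n=o(n^{-1/2})=o(\overline v_n)$. Thus Lemma 2 applies to the $i$th coordinate of (13), with $g_n=h_n$, $\lambda=1$, $\ell_g=1/(1-2\tau)$ and the following parameters.

| Case | $w_n$ | $\kappa$ | $\rho$ | $\Gamma$ |
|---|---|---|---|---|
| $\gamma_3=\infty$ | $c_n^2$ | $(1-4\tau)/(1-2\tau)$ | $R_i$ | $0$ |
| $\gamma_3<\infty$ | $(nc_n^2)^{-1/2}$ | $1/2$ | $\sqrt{\gamma_3}R_i$ | $(1-2\tau)\sigma^2/2$ |

In the first row, $\kappa>0$ because $\tau\le1/6$. If $0<\gamma_3<\infty$, then $\tau=1/6$ and the two values of $\kappa$ coincide. Applying Lemma 2 jointly to (13) and (7), we get

$$\Big(\frac{z_{n+1}}{\overline v_n},\sqrt n(\mu_{n+1}-\mu)\Big)\xrightarrow{\mathcal D}\Pi\Big(\gamma_3,\frac{1-2\tau}{1-4\tau}R,\frac{(1-2\tau)\sigma^2}2I_d\Big)\otimes\mathcal N\Big(0,\frac{\sigma^2}\delta\Big).$$

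Finally, (12) gives $\overline x_n=-G^{-1}z_{n+1}+o_*(\overline v_n)$, and $\mu_{n+1}-\mu_n=(\tilde Y_n-\mu_n)/n=O_{\mathbb P}(1/n)$. Theorem 3 follows. $\square$
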